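\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the dual description of Besov classes]
{A short proof of the dual description of Besov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We deduce the equivalence of Kosov's modulus of continuity and the classical
$L^p$-modulus from one application of the divergence theorem, with a smaller constant.
We also find the optimal order of this constant in the dimension and give short
proofs of the Gaussian counterparts.
\end{abstract}

\noindent
Keywords: Besov class, modulus of continuity, divergence theorem, Gaussian measure

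\noindent
MSC: primary 46E35, secondary 28C20, 46G12

\section{Introduction}

This note concerns the description of Besov classes by test vector fields,
which was found in \cite{BKP} for Nikolskii--Besov classes and in \cite{Kos} in general.
For $f\in L^p(\mathbb{R}^n)$ write $f_h(x):=f(x-h)$ and
$$
\omega_p(f,\varepsilon):=\sup_{|h|\le\varepsilon}\|f_h-f\|_p.
$$
Kosov introduced two further moduli, $\sigma_p$ and $\widetilde\sigma_p$, by integrating $f$
against divergences and against directional derivatives (see Definition~\ref{D2.1}).
His main theorem \cite[Theorem 2.7]{Kos} states that
\begin{equation}\label{kos}
2^{-1}\omega_p(f,2\varepsilon)\le\widetilde\sigma_p(f,\varepsilon)\le\sigma_p(f,\varepsilon)
\le 2(1+\sqrt n+n)\,\omega_p(f,\varepsilon).
\end{equation}
Applications to distributions of Sobolev and polynomial mappings can be found in
\cite{Kos2} and \cite{KZ}.

The substance of \eqref{kos} is the last inequality, and we know of two earlier ways to obtain it.
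The proof in \cite{Kos}, following \cite{BKP}, splits $f$ by the heat semigroup,
differentiates the kernel and uses a cancellation in the resulting integral.
Since shifts of all lengths appear, it also needs the subadditivity of $\omega_p$ and Gaussian moment bounds.
Alternatively, $\sigma_p(f,\varepsilon)$ is at most the $K$-functional
$\inf_g(\|f-g\|_p+\varepsilon\|\nabla g\|_p)$, which is classically compared with $\omega_p$
by taking for $g$ a Steklov mean over a cube (see \cite{JS} and \cite[Chapter 5]{BS}).
There one has to bound the approximation error, identify and bound the weak partial
derivatives of $g$, and integrate by parts.

In Section~\ref{sect2} we prove \eqref{kos} with the constant $n+1$,
without decomposing or smoothing~$f$. Given a test field $\Phi$, we regard
$$
F(h)=\int\Phi(x)\bigl(f_h(x)-f(x)\bigr)\,dx
$$
as a vector field in the shift $h$. The integral to be estimated is ${\rm div}F(0)$.
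On the ball $|h|\le\varepsilon$ the field $F$ is small and its divergence is almost constant,
so the divergence theorem gives the bound. The only other tool is H\"older's inequality.
The underlying idea of averaging shifts is Steklov's: our argument is a dual form of averaging over a ball,
and for $n=1$ it is close to the proof of \cite[Theorem 2.2]{BKP}.
The gain comes from working in the variable~$h$, where the steps listed above merge into one.
For the two easy inequalities in \eqref{kos} we keep the argument of \cite{BKP} and \cite{Kos}.

The proof of \eqref{kos} is complete at the end of Section~\ref{sect2}; the other sections are complements.
In Section~\ref{sect3} we show that for every $p$ the best constant has order $\sqrt n$.
For this we smooth $f$ by the median of three of its values.
Nonlinear smoothing of indicator functions was used for a similar purpose by
Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW} and by Neeman \cite{Nee}, whose
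thresholding argument suggested our construction.

In Section~\ref{sect4} we shorten the proofs of the two main Gaussian results of \cite{Kos},
the comparison of moduli and the logarithmic embedding.
The median also removes the restriction $p>1$ from the comparison.
For indicator functions this case is essentially contained in \cite{Nee},
and for $p\ge2$ a related description of the $K$-functional is given in \cite[Section 3]{GT}.

Everywhere below $1\le p<\infty$ and $1/p+1/q=1$. The norm $\|\cdot\|_p$ refers to
Lebesgue measure in Sections~\ref{sect2} and~\ref{sect3} and to the Gaussian measure in Section~\ref{sect4}.
The norm of a vector field is the norm of its length.
The class $C_0^\infty$ consists of smooth compactly supported functions, and $C_b^\infty$
of smooth functions that are bounded together with each of their derivatives.
Results of \cite{BKP} and \cite{Kos} are numbered as in the arXiv preprints of 2017; none of them is used in our proofs.

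\section{Besov classes on $\mathbb{R}^n$}\label{sect2}

We first recall the two moduli from \cite{Kos}.

\begin{definition}\label{D2.1}
For $f\in L^p(\mathbb{R}^n)$ and $\varepsilon>0$ let
\begin{align*}
\sigma_p(f,\varepsilon)&:=\sup\Bigl\{\int f\,{\rm div}\Phi\,dx:\
\|{\rm div}\Phi\|_q\le1,\ \|\Phi\|_q\le\varepsilon\Bigr\},\\
\widetilde\sigma_p(f,\varepsilon)&:=\sup\Bigl\{\int f\,\partial_e\psi\,dx:\
|e|=1,\ \|\partial_e\psi\|_q\le1,\ \|\psi\|_q\le\varepsilon\Bigr\},
\end{align*}
where $\Phi\in C_0^\infty(\mathbb{R}^n,\mathbb{R}^n)$ and $\psi\in C_0^\infty(\mathbb{R}^n)$.
Fields and functions satisfying these constraints are called admissible.
\end{definition}

\begin{theorem}\label{T2.2}
For all $f\in L^p(\mathbb{R}^n)$ and $\varepsilon>0$,
$$
2^{-1}\omega_p(f,2\varepsilon)\le\widetilde\sigma_p(f,\varepsilon)\le\sigma_p(f,\varepsilon)
\le(n+1)\,\omega_p(f,\varepsilon).
$$
\end{theorem}

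\begin{proof}
We begin with the last inequality. Let $\Phi$ be admissible, and put
$I=\int f\,{\rm div}\Phi\,dx$ and $\omega=\omega_p(f,\varepsilon)$. The field
$$
F(h):=\int\Phi\,(f_h-f)\,dx=\int\bigl(\Phi(x+h)-\Phi(x)\bigr)f(x)\,dx
$$
is smooth, since $\Phi\in C_0^\infty$, and ${\rm div}F(h)=\int f_h\,{\rm div}\Phi\,dx$.
By H\"older's inequality, $|F|\le\varepsilon\omega$ and ${\rm div}F\ge I-\omega$
on the ball $B=\{|h|\le\varepsilon\}$.
Let $|B|$ be its volume, $|\partial B|$ its surface area and $\nu$ the outer normal. The divergence theorem gives
$$
(I-\omega)|B|\le\int_B{\rm div}F\,dh=\int_{\partial B}\langle F,\nu\rangle\,dS
\le\varepsilon\omega|\partial B|=n\omega|B|.
$$
Thus $I\le(n+1)\omega$.

The middle inequality follows by taking $\Phi=\psi e$.

For the first one, let $0<|h|\le2\varepsilon$, $e=h/|h|$, and let
$\varphi\in C_0^\infty(\mathbb{R}^n)$ satisfy $\|\varphi\|_q\le1$.
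The function $\psi(x)=\frac12\int_0^{|h|}\varphi(x+se)\,ds$ is admissible, because
$\|\psi\|_q\le|h|/2$ and $\partial_e\psi=\frac12(\varphi_{-h}-\varphi)$. Hence
$$
\frac12\int\varphi\,(f_h-f)\,dx=\int f\,\partial_e\psi\,dx\le\widetilde\sigma_p(f,\varepsilon),
$$
and it remains to take the supremum over $\varphi$ and $h$.
\end{proof}

For $\alpha\in(0,1]$, $\theta\in[1,\infty]$ and a function $w\ge0$ on $(0,\infty)$,
let $[w]_{\alpha,\theta}$ denote the norm of $s^{-\alpha}w(s)$ in $L^\theta((0,\infty),ds/s)$.
When $\alpha<1$, the Besov space $B^\alpha_{p,\theta}(\mathbb{R}^n)$ is defined in $L^p(\mathbb{R}^n)$ by the condition
$[\omega_p(f,\cdot)]_{\alpha,\theta}<\infty$. Taking this norm in Theorem~\ref{T2.2}, we obtain the
dual description of these spaces.

\begin{corollary}
For all $f\in L^p(\mathbb{R}^n)$,
$$
2^{\alpha-1}[\omega_p(f,\cdot)]_{\alpha,\theta}\le[\widetilde\sigma_p(f,\cdot)]_{\alpha,\theta}
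\le[\sigma_p(f,\cdot)]_{\alpha,\theta}\le(n+1)[\omega_p(f,\cdot)]_{\alpha,\theta}.
$$
\end{corollary}

\section{Dependence on the dimension}\label{sect3}

Let $Y,Y_1,Y_2,Y_3$ be independent standard Gaussian vectors in $\mathbb{R}^n$.
For $1\le r<\infty$ put $C(r):=(\mathbb{E}|\langle e,Y\rangle|^r)^{1/r}$, where $e$ is any unit vector.
In particular, $C(1)=\sqrt{2/\pi}<5/6$.
We write ${\rm med}$ for the middle one of three numbers.

\begin{lemma}\label{lem3.1}
Let $f$ be a bounded Borel function on $\mathbb{R}^n$, let $s>0$, and set
$$
G(z):=\mathbb{E}\,{\rm med}\bigl(f(z+sY_1),f(z+sY_2),f(z+sY_3)\bigr).
$$
Then $G\in C_b^\infty(\mathbb{R}^n)$, and for all $z\in\mathbb{R}^n$ and $c\in\mathbb{R}$
$$
|G(z)-c|\le2\,\mathbb{E}|f(z+sY)-c|,\qquad
|\nabla G(z)|\le\frac5{2s}\,\mathbb{E}|f(z+sY)-c|.
$$
\end{lemma}

\begin{proof}
Put $\xi_i=f(z+sY_i)$ and $M={\rm med}(\xi_1,\xi_2,\xi_3)$. Since $M$ lies between $\xi_2$ and~$\xi_3$,
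we have $|M-c|\le|\xi_2-c|+|\xi_3-c|$, which gives the first bound.

The function $G$ is the restriction to the diagonal of a Gaussian convolution of a bounded function
on $\mathbb{R}^{3n}$, so $G\in C_b^\infty$. Let $|e|=1$. Differentiating the Gaussian density, and then using
symmetry and the independence of $Y_1$ from $(\xi_2,\xi_3)$, we get
\begin{align*}
s\,\partial_eG(z)&=\mathbb{E}\bigl[\langle e,Y_1+Y_2+Y_3\rangle M\bigr]
=3\,\mathbb{E}\Bigl[\langle e,Y_1\rangle\Bigl(M-\frac{\xi_2+\xi_3}2\Bigr)\Bigr]\\
&\le3\,\mathbb{E}\Bigl[|\langle e,Y_1\rangle|\,\frac{|\xi_2-\xi_3|}2\Bigr]
\le3C(1)\,\mathbb{E}|\xi_2-c|.
\end{align*}
This gives the second bound.
\end{proof}

\begin{theorem}\label{T3.2}
Let $K(n,p)$ be the least constant such that
$\sigma_p(f,\varepsilon)\le K(n,p)\,\omega_p(f,\varepsilon)$ for all $f\in L^p(\mathbb{R}^n)$ and $\varepsilon>0$. Then
$$
\frac{C(1)}{C(p)}\sqrt n\le K(n,p)\le4+5\sqrt n.
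$$
\end{theorem}

\begin{proof}
Both moduli are continuous seminorms on $L^p$, so for the upper bound we may assume that $f\in C_0^\infty$.
Take $s=\varepsilon/\sqrt n$ and $m(x)=\mathbb{E}|f(x+sY)-f(x)|$.
Dividing a shift into equal steps shows that
$\omega_p(f,\tau\varepsilon)\le(1+\tau)\omega_p(f,\varepsilon)$ for $\tau>0$. Hence, by Minkowski's inequality,
$$
\|m\|_p\le\bigl(1+n^{-1/2}\mathbb{E}|Y|\bigr)\omega_p(f,\varepsilon)\le2\omega_p(f,\varepsilon).
$$
For admissible $\Phi$, Lemma~\ref{lem3.1} with $z=x$ and $c=f(x)$ yields
$$
\int f\,{\rm div}\Phi\,dx=\int(f-G)\,{\rm div}\Phi\,dx-\int\langle\Phi,\nabla G\rangle\,dx
\le\Bigl(2+\frac52\sqrt n\Bigr)\|m\|_p,
$$
which proves the upper bound.

For the lower bound, take a nonzero radial $f\in C_0^\infty$.
If $\Phi\in C_0^\infty$ and $\|\Phi\|_q\le1$, then $\varepsilon\Phi$ is admissible for small $\varepsilon$. Therefore
$\liminf_{\varepsilon\to0}\varepsilon^{-1}\sigma_p(f,\varepsilon)\ge\|\nabla f\|_p$.
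On the other hand, in polar coordinates,
$$
\varepsilon^{-1}\omega_p(f,\varepsilon)\le\|\partial_ef\|_p=\kappa\|\nabla f\|_p,\qquad
\kappa:=\bigl(\mathbb{E}|\langle e,Y/|Y|\rangle|^p\bigr)^{1/p}.
$$
So $K(n,p)\ge1/\kappa$. Since $|Y|$ and $Y/|Y|$ are independent and
$\sqrt n\,|y|\ge\sum_i|y_i|$ on $\mathbb{R}^n$, we have
$C(p)=\kappa(\mathbb{E}|Y|^p)^{1/p}\ge\kappa\,C(1)\sqrt n$.
\end{proof}

\section{Besov classes on spaces with Gaussian measures}\label{sect4}

Let $\gamma$ be a centered Radon Gaussian measure on a locally convex space $X$, with
Cameron--Martin space $H$; see \cite{GM} for the standard facts used here.
The class $\mathcal{FC}^\infty$ consists of the functions $u(l_1,\ldots,l_k)$ with
$u\in C_b^\infty(\mathbb{R}^k)$ and $l_i\in X^*$. It is dense in $L^p(\gamma)$.
A test field is a finite sum $\sum_ju_j(l_1,\ldots,l_k)h_j$ with
$u_j\in C_0^\infty(\mathbb{R}^k)$, $l_i\in X^*$ and $h_j\in H$.
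The operator ${\rm div}_\gamma$ is minus the adjoint of the gradient along $H$.
For the standard Gaussian measure $\gamma_n$ on $\mathbb{R}^n$ it equals ${\rm div}\Phi-\langle x,\Phi\rangle$.
The Ornstein--Uhlenbeck semigroup is
$$
T_tf(x)=\int f\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)\,\gamma(dy).
$$
We put $c_t:=\arccos e^{-t}\le\sqrt{2t}$ and $C(\infty):=\infty$.
The following notions come from \cite{Kos}.

\begin{definition}
For $f\in L^p(\gamma)$, with $\Phi$ ranging over test fields, let
\begin{align*}
\sigma_{\gamma,p}(f,\varepsilon)&:=\sup\Bigl\{\int f\,{\rm div}_\gamma\Phi\,d\gamma:\
\|{\rm div}_\gamma\Phi\|_q\le1,\ \|\Phi\|_q\le\varepsilon\Bigr\},\\
a_{\gamma,p}(f,t)&:=\Bigl(\iint\bigl|f\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)-f(x)\bigr|^p
\,\gamma(dx)\gamma(dy)\Bigr)^{1/p}.
\end{align*}
For $\alpha\in(0,1]$ and $\theta\in[1,\infty]$, the class $B^\alpha_{p,\theta}(\gamma)$ is defined by the condition
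$V(f):=[\sigma_{\gamma,p}(f,\cdot)]_{\alpha,\theta}<\infty$.
\end{definition}

The next result contains \cite[Theorem 4.5]{Kos}. For its first inequality we use the same field as Kosov,
but compute the divergence from the generator of rotations, in the manner of the Maurey--Pisier
argument \cite{Pis}. The bound with $1+C(q)$ is proved essentially as in \cite{Kos}.

\begin{theorem}\label{T4.2}
For all $p\in[1,\infty)$, $f\in L^p(\gamma)$ and $t,\varepsilon>0$,
\begin{align*}
a_{\gamma,p}(f,t)&\le2\sigma_{\gamma,p}\bigl(f,2^{-1}C(p)c_t\bigr),\\
\sigma_{\gamma,p}(f,\varepsilon)&\le\min\{4,1+C(q)\}\,a_{\gamma,p}(f,\varepsilon^2).
\end{align*}
\end{theorem}

\begin{proof}
Both moduli are continuous seminorms on $L^p(\gamma)$, so let $f\in\mathcal{FC}^\infty$.
The function $f$ and any given test field involve only finitely many orthonormal Gaussian coordinates.
Conversely, every field of class $C_0^\infty$ in the coordinates of $f$ is a test field.
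We may therefore take $\gamma=\gamma_n$ and $f\in C_b^\infty(\mathbb{R}^n)$, provided that we use fields from
$C_0^\infty$ for the first inequality and allow fields from $C_b^\infty$ in the second.
Pairing with a unit vector and applying H\"older's inequality, we see that
\begin{equation}\label{hold}
\Bigl|\int y\,u(y)\,\gamma(dy)\Bigr|\le C(r)\|u\|_{r/(r-1)},\qquad1\le r<\infty.
\end{equation}

The rotations $R_s(x,y)=(x\cos s+y\sin s,\ y\cos s-x\sin s)$ preserve $\mu=\gamma\otimes\gamma$.
Let $\tau=c_t$, and let $\varphi\in C_0^\infty(\mathbb{R}^{2n})$ satisfy $\|\varphi\|_{L^q(\mu)}\le1$. Set
$$
\psi=\frac12\int_0^\tau\varphi\circ R_{-s}\,ds,\qquad\Phi(x)=-\int y\,\psi(x,y)\,\gamma(dy).
$$
Then $\Phi\in C_0^\infty$, and $\|\Phi\|_q\le C(p)\tau/2$ by \eqref{hold}.
Differentiation of $\psi\circ R_r$ at $r=0$ gives
$\langle y,\nabla_x\psi\rangle-\langle x,\nabla_y\psi\rangle=\frac12(\varphi-\varphi\circ R_{-\tau})$.
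So, integrating by parts in $y$,
$$
{\rm div}_\gamma\Phi=-\int\bigl(\langle y,\nabla_x\psi\rangle-\langle x,y\rangle\psi\bigr)\,\gamma(dy)
=\frac12\int(\varphi\circ R_{-\tau}-\varphi)\,\gamma(dy).
$$
Hence $\|{\rm div}_\gamma\Phi\|_q\le1$ and
$$
\int\varphi(x,y)\bigl(f(x\cos\tau+y\sin\tau)-f(x)\bigr)\,d\mu=2\int f\,{\rm div}_\gamma\Phi\,d\gamma
\le2\sigma_{\gamma,p}\bigl(f,2^{-1}C(p)\tau\bigr).
$$
The supremum over $\varphi$ gives the first inequality.

For the second, let $t=\varepsilon^2$ and $s=\sqrt{1-e^{-2t}}$, so that $e^{-t}/s\le(\sqrt2\,\varepsilon)^{-1}$.
The function $m(x)=(\mathbb{E}|f(e^{-t}x+sY)-f(x)|^p)^{1/p}$ has $\|m\|_p=a_{\gamma,p}(f,t)$.
Suppose that $g\in C_b^\infty$ satisfies $|f-g|\le k_1m$ and $\varepsilon|\nabla g|\le k_2m$.
Then, whenever $\|{\rm div}_\gamma\Phi\|_q\le1$ and $\|\Phi\|_q\le\varepsilon$,
$$
\int f\,{\rm div}_\gamma\Phi\,d\gamma
=\int(f-g)\,{\rm div}_\gamma\Phi\,d\gamma-\int\langle\Phi,\nabla g\rangle\,d\gamma
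\le(k_1+k_2)\,a_{\gamma,p}(f,t).
$$
By Lemma~\ref{lem3.1} with $c=f(x)$, the choice $g(x)=G(e^{-t}x)$ allows $k_1=k_2=2$.
If $p>1$, the choice $g=T_tf$ allows $k_1=1$ and $k_2=C(q)$, by \eqref{hold} and the formula
$\nabla T_tf(x)=e^{-t}s^{-1}\mathbb{E}\bigl[Y\bigl(f(e^{-t}x+sY)-f(x)\bigr)\bigr]$.
\end{proof}

Changing variables in the integrals, we obtain a description of $B^\alpha_{p,\theta}(\gamma)$ that includes $p=1$.

\begin{corollary}
Let $f\in L^p(\gamma)$ and $A(f):=[a_{\gamma,p}(f,\cdot)]_{\alpha/2,\theta}$. Then
$$
A(f)\le2^{1-\alpha/2+1/\theta}C(p)^\alpha V(f),\qquad
V(f)\le2^{-1/\theta}\min\{4,1+C(q)\}A(f).
$$
\end{corollary}

\begin{remark}
{\rm The first constant exceeds the one printed in \cite[Corollary 4.7]{Kos} by the factor $2^{\alpha/2}$, because
$c_t$ is replaced there by $\sqrt t$ instead of $\sqrt{2t}$. The correction is necessary:
for $f(x)=x$ on $\mathbb{R}$, $p=2$, $\alpha=1$ and $\theta=\infty$, one has $A(f)=\sqrt2$ and $V(f)=1$.}
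\end{remark}

We finish with the embedding \cite[Theorem 4.8]{Kos}. As in that paper, and following Ledoux \cite{Led},
we use Nelson's hypercontractivity theorem \cite[Theorem 5.5.3]{GM}:
$\|T_tf\|_r\le\|f\|_p$ for $p>1$ and $r=1+(p-1)e^{2t}$.
A slightly larger choice of $t$ lets us omit the truncation of $f$ and the absorption step of the original proof.

\begin{theorem}
Let $1<p<\infty$, $1\le\theta\le\infty$ and $0<\beta<\alpha\le1$. There is $C=C(p,\alpha,\beta)$ such that
every nonzero $f\in B^\alpha_{p,\theta}(\gamma)$ satisfies
$$
\Bigl(\int|f|^p\bigl|\ln(|f|/\|f\|_p)\bigr|^{p\beta/2}\,d\gamma\Bigr)^{1/p}\le C\bigl(\|f\|_p+V(f)\bigr).
$$
\end{theorem}

\begin{proof}
Assume that $\|f\|_p=1$ and write $V=V(f)$; the constant $C$ may change from line to line.
By monotonicity, $\sigma_{\gamma,p}(f,s)\le(\alpha\theta)^{1/\theta}Vs^\alpha\le2Vs^\alpha$,
where the factor $(\alpha\theta)^{1/\theta}$ is $1$ for $\theta=\infty$.
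So Theorem~\ref{T4.2} gives $\|f-T_tf\|_p\le a_{\gamma,p}(f,t)\le CVt^{\alpha/2}$.

The set $E_u=\{|f|>e^u\}$ has measure at most $e^{-pu}$. For $0<t\le1$ and $r$ as above,
$1-p/r\ge(1-e^{-2t})/q\ge t/(2q)$. By H\"older's inequality and hypercontractivity,
$$
\|I_{E_u}f\|_p\le\|f-T_tf\|_p+\gamma(E_u)^{1/p-1/r}\le CVt^{\alpha/2}+e^{-ut/(2q)},\qquad u>0.
$$
Fix $\delta\in(\beta/\alpha,1)$. For $u\ge1$ the choice $t=u^{-\delta}$ yields
$\|I_{E_u}f\|_p\le C(1+V)u^{-\alpha\delta/2}$. With $b=p\beta/2<p\alpha\delta/2$, Fubini's theorem now gives
$$
\int_{\{|f|>1\}}|f|^p(\ln|f|)^b\,d\gamma=b\int_0^\infty u^{b-1}\|I_{E_u}f\|_p^p\,du\le1+C(1+V)^p.
$$
On $\{|f|\le1\}$ the function $|f|^p|\ln|f||^b$ is bounded by a constant depending only on $p$ and $\beta$,
which completes the proof.
\end{proof}

\end{document}
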